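# Ultrafast criticality at finite local dimension: A random-walk law for monitored circuits with temporal randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monitored Clifford circuits whose measurement rate $p_s$ is uniform in space and changes at each time step. For qudit dimension $q\ge 11$ and every sequence of rates, we prove bounds that tie the dynamics of $L$ qudits to a walk with steps $\log[p_s/(1-p_s)]$. Roughly, the system purifies when the walk has risen by $\log L$, and teleports entanglement across its length when the walk has fallen by $\log L$. For random rates at fixed $q$, this establishes both temporal Griffiths phases and brackets their exponents. It also shows that entanglement grows linearly in time in the sub-volume-law phase. In a strong-disorder limit with $q=L^{o(1)}$, we derive ultrafast critical scaling with $\psi_\tau=1/2$, $\nu_\tau=2$ and exact scaling functions. The main tool is a comparison between the circuit and bond percolation that is uniform in system size.

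## I. Introduction

Measurements compete with unitary gates to produce a transition in the entanglement of quantum trajectories [1,2]. Shkolnik, Gopalakrishnan, Huse, Gazit and Pixley [3] asked what happens when the measurement rate fluctuates in time for all sites together. Their qubit simulations showed a sub-volume-law phase, $S\sim L^\zeta$, and a critical point with ultrafast scaling, $\log L\sim t^{\psi_\tau}$. They estimated $\psi_\tau\approx0.3$ and a correlation-time exponent $\nu_\tau\approx1.9$. Two observations were left unexplained. Exchanging space and time suggests $\psi_\tau=1/2$, and entanglement appeared to grow sublinearly in time in the entangling phase.

The value $1/2$ comes from a strong-disorder renormalization group [4]. It was applied to static random rates at $q=\infty$ [5], where the circuit becomes percolation with columnar disorder [6]. That treatment is heuristic, and in the clean system finite $q$ is a relevant perturbation of percolation [7]. The Griffiths phases are understood through rare-region arguments [8–10]. On the rigorous side, a percolating phase is known to survive in layered media [11], and McGinley, Ho and Malz bounded measurement-induced entanglement at finite bond dimension by a sum over self-avoiding walks [12]. Such sums diverge in heavily measured layers, which are the layers that matter here. We know of no proof of ultrafast scaling, or of the sub-volume-law phase, for temporally random Born-rule circuits at finite $q$.

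In this work we give such proofs. We first bound the Born-averaged purity by a percolation probability, at the cost of raising each measurement rate by about $1/q$. We then bound layered percolation by the McCoy–Wu Ising model [13]. The result is a set of inequalities that hold for every schedule of rates and every system size.

There are two limits on what we prove. The lower bounds on entanglement need $q\ge11$, which allows four qubits per site but not one. The exact critical exponents are obtained in a limit where the disorder strength and $\log q$ grow, slightly faster than $\sqrt{\log L}$. At fixed $q$ we confine the transition to an explicit window and bound the dynamical exponent inside it.

Section II defines the circuit and states the random-walk law. Section III applies it to the two phases and to the critical region. Section IV discusses the results, and the appendices contain the remaining proofs.

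## II. Monitored circuit with a time-dependent rate

### A. Model

We take a ring of $L\ge16$ qudits, with $L$ a multiple of 8. The qudit dimension $q$ is a prime power, and $q\ge11$ unless stated otherwise. Step $s$ has two parts:

1. Apply one brickwork layer of independent, uniformly random, $\mathbb F_q$-linear two-qudit Clifford gates.
2. Measure each qudit in the computational basis, independently with probability $p_s\in(0,1)$. Outcomes follow the Born rule.

For $q=2$ this is the circuit of Ref. [3]. The symbols $\mathbb P$ and $\mathbb E$ refer to a fixed schedule $(p_s)$, and an overline also averages over the schedule. Entropies are in units of $\log q$.

### B. Entanglement probes

We use three probes. All arcs end on bonds acted on by the latest gate layer.

- $S_{\rm mix}(t)$ is the entropy of an initially maximally mixed state [14]. It first vanishes at the purification time $t_{\rm pur}$.
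- $S(t)$ is the half-chain entropy, starting from $|0\cdots0\rangle$.
- For the same initial state, split the ring into consecutive quarters $A_1,\dots,A_4$. Then $S_{\rm tel}(t)$ is the entanglement that would remain between $A_1$ and $A_3$ if $A_2$ and $A_4$ were measured [15]. It first becomes nonzero at the teleportation time $t_{\rm tel}$.

### C. Random-walk law

Define

$$\epsilon=\frac{(q+1)(q^3+1)(q^4+1)}{q^4(q-1)(q^4-1)},\qquad \frac1q<\epsilon\le\frac{1.1}{q-1}\le0.11,$$

and

$$u_s=\log\frac{p_s}{1-p_s},\qquad u_s^-=u_s-\log7,\qquad u_s^+=\log\frac{7(e^{u_s}+\epsilon)}{1-\epsilon}.$$

These satisfy

$$|u_s^\pm-u_s|\le3\quad\text{whenever } p_s\ge1/q. \tag{1}$$

A *window* is a set of consecutive steps. For a window $I$, let $U^\pm(I)=\sum_{s\in I}u_s^\pm$. Its largest rise and largest fall are

$$R^\pm(I)=\max_{J\subseteq I}U^\pm(J),\qquad F^\pm(I)=\max_{J\subseteq I}[-U^\pm(J)],$$

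where $J$ runs over subwindows, including the empty one. Finally, let

$$\Delta(I,h)=L(|I|+1)^2\exp(-Le^{-h}/250).$$

This tends to zero when $h\le(1-\eta)\log L$ for a fixed $\eta>0$ and $|I|$ is at most polynomial in $L$.

**Theorem 1.** *Fix any schedule. Let $I_t=[1,t]$, let $I$ be any window ending at $t$, and let $I'=I\setminus\{t\}$. Then*

$$\mathbb E S_{\rm mix}(t)\le Le^{-R^-(I_t)},\qquad \mathbb E\, q^{-S_{\rm mix}(t)}\le\Delta(I_t,R^+(I_t)), \tag{2}$$

$$\mathbb E S(t)\le2|I|+Le^{-R^-(I)},\qquad \mathbb E\, q^{-S(t)}\le e^{U^+(I)}+\Delta(I,R^+(I)), \tag{3}$$

$$\mathbb P(t_{\rm tel}\le t)\le\Delta(I_t,F^-(I_t)),\qquad \mathbb P(S_{\rm tel}(t)=0)\le Le^{-F^+(I')}+\Delta(I,R^+(I)). \tag{4}$$

The proof occupies Appendices A–C. Equation (2) says that the state is pure once the walk has risen by more than $\log L$, and mixed before then, up to the error in Eq. (1). Equation (4) says that teleportation needs a fall of about $\log L$. Such a fall suffices if no comparable rise interrupts it.

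## III. Results

From now on the rates are independent and identically distributed. In Theorems 2 and 4 we assume that $u^+$ and $u^-$ are bounded and each takes both signs. For a bounded variable $y$ with negative mean that takes both signs, let $\theta[y]$ be the positive root of

$$\overline{e^{\theta y}}=1.$$

Theorems 2–4 concern a fixed circuit ensemble as $L\to\infty$. They are proved in Appendix D.

### A. Sub-volume-law phase

**Theorem 2.** *Suppose $\overline{u^+}<0$. Let $z_1=\theta[u^+]$, $z_2=\theta[u^-]$ and $\zeta_i=z_i/(1+z_i)$.*

*(a) With probability tending to one, $L^{z_1-o(1)}\le t_{\rm pur}\le L^{z_2+o(1)}$ and $t_{\rm tel}=O(\log L)$.*

*(b) For all $t\ge L$, $L^{\zeta_1-o(1)}\le\overline S(t)\le L^{\zeta_2+o(1)}$.*

*(c) There are $c,t_0>0$ such that, for any $\eta>0$ and large $L$, $ct\le\overline S(t)\le2t$ whenever $t_0\le t\le L^{\zeta_1-\eta}$.*

*The lower bounds use only the assumptions on $u^+$.*

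Since $0<\zeta_1\le\zeta_2<1$, the phase has neither an area law nor a volume law. The form $\zeta=z/(1+z)$ is the spacetime rotation of the weak-link law proposed in Refs. [8,9]. Part (c) shows that the growth before saturation is linear.

We can also treat the distribution used in Ref. [3].

**Theorem 3.** *Let $p_s=r_s^n/2$ with $r_s$ uniform on $[0,1]$. Take $L$ large and $t\ge L$.*

*(a) For every prime power $q$, including $q=2$, there is $c>0$ such that $\overline S(t)\le L^{1-c/\log(n+2)}$ for every $n>0$.*

*(b) For $q\ge11$ and large $n$, $\overline S(t)\ge L^{1-3/\log n}$, and the linear growth of Theorem 2(c) holds.*

The mean rate is $\bar p=1/(2n+2)$. For $q\ge11$ and small $\bar p$, the exponent therefore obeys

$$1-\zeta\asymp\frac1{\log(1/\bar p)}.$$

Part (a) proves that the qubit circuit has no volume law at any $\bar p>0$. It also accounts for the abrupt drop of $\zeta$ near $\bar p=0$ reported in Ref. [3].

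### B. Area-law phase

**Theorem 4.** *Suppose $\overline{u^-}>0$. Let $z_1=\theta[-u^-]$ and $z_2=\theta[-u^+]$. Then $\overline S(t)$ is bounded uniformly in $L$ and $t$. With probability tending to one, $t_{\rm pur}=O(\log L)$ and*

$$L^{z_1-o(1)}\le t_{\rm tel}\le L^{z_2+o(1)}.$$

Purification and teleportation thus exchange roles between the two phases.

### C. Ultrafast critical scaling

Let $\mu$ and $\sigma^2$ be the mean and variance of $u_s$. In this section we assume $p_s\ge1/q$ and $|u_s-\mu|\le K\sigma$ for a fixed $K$.

We begin at fixed $q$ and large $\sigma$, with $L\to\infty$ taken first. By Eq. (1), Theorem 2 applies for $\mu<-3$ and Theorem 4 for $\mu>3$, as long as $|\mu|\ll\sigma$. The change of phase therefore occurs within $|\mu|\le3$.

For $y=\pm u+\text{const}$ we have $\log\overline{e^{\theta y}}=\theta\bar y+\theta^2\sigma^2/2+O(\theta^3\sigma^3)$, and $\theta[y]$ decreases when $y$ increases. Hence, in both phases and for $1\ll|\mu|\ll\sigma$,

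$$z_{1,2}=\frac{2|\mu|}{\sigma^2}\left[1+O\!\left(\frac1{|\mu|}+\frac{|\mu|}\sigma\right)\right]. \tag{5}$$

Inside the window $|\mu|\le3$, Appendix D shows that with probability tending to one

$$t_{\rm pur},\ t_{\rm tel}\le L^{z_*+o(1)},\qquad z_*=\frac{14+O(1/\sigma)}{\sigma^2}. \tag{6}$$

Any critical point in the window thus has dynamical exponent at most $z_*$, which is arbitrarily small at strong disorder.

To resolve the critical region, we let $\sigma$ grow slowly with $L$.

**Theorem 5.** *Consider a sequence of circuits with $L\to\infty$ such that*

$$\sqrt{\log L}\ll\sigma\ll\log L,\qquad \frac{\mu\log L}{\sigma^2}\to w\in\mathbb R.$$

*Let $W$ be Brownian motion with unit variance and drift $w$. Let $\tau_\uparrow$ be the first time that $W$ is one unit above its running minimum, and $\tau_\downarrow$ the first time that it is one unit below its running maximum. Then, in distribution,*

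$$\frac{\sigma^2}{(\log L)^2}\,(t_{\rm pur},t_{\rm tel})\longrightarrow(\tau_\uparrow,\tau_\downarrow). \tag{7}$$

*Proof.* Put $T=(\log L/\sigma)^2$, so that $T\to\infty$. By Donsker's theorem, the process $x\mapsto\sum_{s\le xT}u_s/\log L$ converges to $W$. By Eq. (1), replacing $u$ by $u^\pm$ changes it by at most $3x\log L/\sigma^2$, which tends to zero. By Skorokhod's representation we may assume that the convergence is almost sure and locally uniform.

Fix a small $\delta>0$. Almost surely, the largest rise of $W$ is below 1 at time $\tau_\uparrow-\delta$ and above 1 at time $\tau_\uparrow+\delta$. The two bounds in Eq. (2) then place $t_{\rm pur}/T$ between these times with probability tending to one.

In the same way, the first bound in Eq. (4) gives $t_{\rm tel}/T\ge\tau_\downarrow-\delta$. For the other direction, let $x_0$ be the time at which $W$ attains its maximum on $[0,\tau_\downarrow]$. On $[x_0,\tau_\downarrow)$ the path stays in $(W_{x_0}-1,W_{x_0}]$, so its largest rise on $[x_0,\tau_\downarrow]$ is below 1. Almost surely, $W$ drops below $W_{x_0}-1$ immediately after $\tau_\downarrow$. A slightly longer interval, ending before $\tau_\downarrow+\delta$, therefore has fall above 1 and rise below 1. The second bound in Eq. (4) applies to it. ∎

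The scaling variables in Theorem 5 are $t/(\log L)^2$ and $\mu\log L$, both in units set by $\sigma$. The ansatz of Ref. [3] uses $t/(\log L)^{1/\psi_\tau}$ and $(\bar p-\bar p_c)(\log L)^{1/\nu_\tau\psi_\tau}$. Comparing the two gives

$$\psi_\tau=\tfrac12,\qquad \nu_\tau=2.$$

The limit does not depend on the shape of the rate distribution.

Reference [3] also follows one ancilla that is scrambled into the system. If the scrambler is a uniformly random Clifford unitary, its mean entropy $\overline{S_Q}(t)$ converges to $\Pr(\tau_\uparrow>t/T)$; see Appendix C. At $w=0$, Lévy's theorem identifies $\tau_\uparrow$ in law with the exit time of Brownian motion from $[-1,1]$. The critical scaling function is therefore

$$\overline{S_Q}(t)\longrightarrow\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\exp\!\left[-\frac{(2k+1)^2\pi^2}{8}\,\frac{\sigma^2t}{(\log L)^2}\right]. \tag{8}$$

As an example, let $q=2^m$ and let $p_s$ take the two values $1/q$ and $1-1/q$. Theorem 5 applies for $\sqrt{\log L}\ll m\ll\log L$. The time scale is $(\log_qL)^2$, and $w=\lim(2\bar p-1)\log_qL$. Here $q=L^{o(1)}$, far smaller than the number of gates, so a union bound over atypical gates could not reduce the circuit to percolation.

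## IV. Discussion

One walk, built from the measurement rates, controls purification, teleportation and entanglement in these circuits. Its rare excursions produce the Griffiths phases, and its typical diffusive excursions produce the ultrafast scaling. At $q=\infty$ this picture was expected from Refs. [4–6]. We have proved it at finite $q$, with Born-rule outcomes and explicit error bounds.

Our results bear on both unexplained observations of Ref. [3]. Where we can compute $\psi_\tau$, it equals $1/2$. Where we can control the entangling phase, including the rate distribution of Ref. [3] at $q\ge11$, growth is linear. This suggests that the smaller exponents seen for qubits are finite-size effects, but we have not proved that.

Two problems remain. The first is to prove lower bounds for single qubits, where our comparison with percolation is too lossy. The second is to prove $z=0$ at fixed $q$ and fixed disorder. The error in Eq. (1) accumulates linearly in time and overtakes the fluctuations $\sigma\sqrt t$ at $t\sim\sigma^2$. Going beyond that time would require renormalizing the comparison itself.

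## Appendix A: Comparison with percolation

Draw gates as vertices and world-line segments as edges. *Row* $s$ consists of the $L$ edges exposed to the measurements of step $s$, and it joins *level* $s-1$ to level $s$. At level $t$ we join the output legs in pairs, as the next gate layer would. Each of our arcs is then a union of level-$t$ vertices. The graph is a tilted square lattice, and the horizontal coordinate changes by $\pm1$ along each edge.

For $S_{\rm mix}$, the first gate layer has no effect. We drop it and regard the legs of row 1 as outputs belonging to a reference system.

**Lemma 1.** *Divide the output legs into $A$ and $A^c$, possibly after measuring and removing some of them. Close each edge of row $s$ independently with probability $\tilde p_s=p_s+\epsilon(1-p_s)$. Then $\mathbb E\,q^{-S(A)}$ is at most the probability that no open path through the gates joins $A$ to $A^c$.*

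The proof replaces one vertex at a time. This is in the spirit of information percolation [16], which bounds information in the opposite direction.

*Proof.* **Flows.** We use the standard description of stabilizer networks [17]. Pauli operators on a leg are labelled by $\mathbb F_q^2$. A vertex with $n$ legs carries a Lagrangian subspace of $\mathbb F_q^{2n}$. For a gate, this is the graph of its symplectic matrix. Initial states are one-leg vertices, and a measured edge is replaced by two one-leg vertices.

A *flow* labels all edges so that the labels around each vertex lie in its subspace. The stabilizers of the output are the boundary values of flows, whatever the outcomes are. The symplectic form of an edge is counted with opposite signs at its two ends. As a result, any two flows on a subnetwork have orthogonal boundary values.

Fix the measurement positions, and call the legs of $A^c$ *zero legs*. Say that $v\in\mathbb F_q^{2|A|}$ is *lost* if some flow equals $v$ on $A$ and vanishes on all zero legs. There are $q^{|A|-S(A)}$ lost vectors. Therefore

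$$\mathbb E\,q^{-S(A)}=\Phi:=q^{-|A|}\sum_v\mathbb P(v\text{ is lost}).$$

We define $\Phi$ by the same formula for networks in which some gates are replaced by independent uniformly random Lagrangian subspaces.

**One step.** Let $g$ be a random vertex with $n$ legs, one of which is a zero leg $e$. Define two new networks:

- *Absorb:* delete $g$ and require flows to vanish on all its edges. These become zero legs of its neighbors.
- *Cut:* delete $e$ and give $g$ a uniformly random Lagrangian subspace on its other $n-1$ legs.

We claim that

$$\Phi\le(1-\epsilon)\,\Phi_{\rm absorb}+\epsilon\,\Phi_{\rm cut}. \tag{A1}$$

Fix $v$ and all vertices other than $g$. Let $\mathcal A$ be the set of labels on the $n-1$ legs that are compatible with every constraint except that of $g$. If $\mathcal A$ is empty, $v$ is lost in none of the three networks. If $0\in\mathcal A$, it is lost in all three.

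Otherwise $\mathcal A=a+V$ with $a\notin V$, and $v$ is not lost after absorbing. Any two elements of $\mathcal A$ come from flows with the same value $v$ on $A$, so they are orthogonal. The span of $\mathcal A$ is thus isotropic. With $d=\dim V$, this gives $k:=n-1-d\ge1$.

A Lagrangian subspace $\Lambda$ meets $a+V$ exactly when $a$ lies in its reduction $((\Lambda\cap V^\perp)+V)/V$. The reduction is Lagrangian in $V^\perp/V$. If $\Lambda$ is uniform, Witt's theorem shows that all nonzero vectors of $V^\perp/V$ are equally likely to lie in it. When $\dim V^\perp/V=2j$, this probability is

$$\frac{q^j-1}{q^{2j}-1}=\frac1{q^j+1}.$$

We have $j=k+1$ before cutting and $j=k$ after. For a uniform vertex, the ratio of the two probabilities is

$$\frac{q^k+1}{q^{k+1}+1}\le\frac{q+1}{q^2+1}.$$

A gate is a uniform Lagrangian subspace conditioned on being the graph of a symplectic matrix. That event has probability

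$$\alpha=\frac{q^4(q^2-1)(q^4-1)}{\prod_{i=1}^4(q^i+1)}.$$

For either kind of vertex, the ratio is therefore at most $(q+1)/[(q^2+1)\alpha]=\epsilon$. Averaging over the other vertices and summing over $v$ proves Eq. (A1).

**Iteration.** Apply Eq. (A1) until no random vertex has a zero leg. Read its right side as a coin toss that declares $e$ open with probability $1-\epsilon$. No edge is tossed twice, and no vertex subspace is revealed. The absorbed vertices therefore form the open cluster of $A^c$ in bond percolation on the unmeasured edges.

Suppose that at the end flows are forced to vanish on $N$ legs of $A$. The lost vectors form an isotropic subspace on the other $|A|-N$ legs, so $\Phi\le q^{-N}\le\epsilon^N$. This is the probability that those $N$ legs are also closed, which is the event that $A$ is disconnected from $A^c$. Averaging over measurement positions completes the proof. ∎

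## Appendix B: Connectivity of layered percolation

**Lemma 2.** *Consider the rows of a window $I$, with each edge of row $s$ open independently with odds $\omega_s$. Let $H=\max_{J\subseteq I}\prod_{s\in J}7\omega_s$.*

*(i) On the ring or the infinite strip, a given vertex on one boundary level is joined to the other boundary level with probability at most $\prod_{s\in I}7\omega_s$.*

*(ii) On the strip, two vertices at horizontal distance $d$ are joined with probability at most $\exp[-(d-1)/(46H)]$.*

*(iii) On the ring, an open path of horizontal extent $L/4$ exists with probability at most $\Delta(I,\log H)$.*

The random-walk form of the Ising gap and surface magnetization is known [18]. We derive the inequalities we need.

*Proof.* Number the levels $0,\dots,N$, and let $\pi_s=1/(1+\omega_s)$ be the closing probability in row $s$.

**Straightening the lattice.** Row $s$ splits into cells. Each cell has one upper vertex $c$ joined to two lower vertices $a,a'$. Replace these two edges by a vertical edge $ac$, open with probability $b_s=1-\pi_s^2$, and a horizontal edge $aa'$, open with probability $1/(1+\pi_s)$.

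Both new edges are open with probability $1-\pi_s$, which is the probability that $a'c$ was open. Only $ac$ is open with probability $\pi_s(1-\pi_s)$, as before. The cells can thus be coupled so that every old connection survives.

Mirroring the cells in alternate rows gives a straight square lattice. A horizontal distance $d$ becomes at least $(d-1)/2$ columns. We are also free to add horizontal edges on level $N$.

**Passing to the Ising model.** Give each edge an Ising coupling $K_e$ with $\tanh K_e$ equal to its open probability. In the associated random-cluster model, each edge is open with conditional probability at least $\tanh K_e$. Connection probabilities are therefore bounded by spin correlations [19].

The column-to-column transfer matrix is $\mathcal T=T_v^{1/2}T_hT_v^{1/2}$, where

$$T_h=\prod_{s=0}^N(1+\lambda_sX_s),\qquad T_v=\prod_{s=1}^N(1+b_sZ_{s-1}Z_s),\qquad\lambda_{s-1}=\frac{\pi_s}{2+\pi_s},$$

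and $\lambda_N$ is ours to choose. Note that

$$\frac{b_s}{\lambda_{s-1}}=(1+\pi_s)(2+\pi_s)\,\omega_s\le6\omega_s,\qquad\frac1{\lambda_{s-1}}=3+2\omega_s. \tag{B1}$$

**Free fermions.** Introduce Jordan–Wigner operators $\gamma_0,\dots,\gamma_{2N+1}$ with $X_s=i\gamma_{2s}\gamma_{2s+1}$ and $Z_{s-1}Z_s=i\gamma_{2s-1}\gamma_{2s}$. Let $M_h$ and $M_v$ be the Hermitian matrices whose nonzero entries above the diagonal are

$$(M_h)_{2s,2s+1}=i\lambda_s,\qquad (M_v)_{2s-1,2s}=ib_s.$$

Conjugation by $T_h$ acts on linear combinations of the $\gamma$'s as $\mathcal C_h=(1+M_h)(1-M_h)^{-1}$, and likewise for $T_v$. Write the eigenvalues of $\mathcal C_v^{1/2}\mathcal C_h\mathcal C_v^{1/2}$ as $e^{\pm E_k}$ with $E_k\ge0$. The eigenvalues of $\mathcal T$ are then proportional to $\exp(-\sum_kn_kE_k)$ with $n_k\in\{0,1\}$ [20].

Substituting $\psi=(1-M_v^2)^{1/2}\phi$ turns the single-particle eigenvalue equation into

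$$(1+M_h)(1+M_v)\phi=e^{E}(1-M_h)(1-M_v)\phi.$$

With $M=M_h+M_v$, this reads

$$M\phi=\tanh(E/2)\,(1+M_hM_v)\,\phi. \tag{B2}$$

**Proof of (ii).** Take $\lambda_N=1/3$. Since $\|M_h\|,\|M_v\|\le1$, Eq. (B2) gives $\min_kE_k\ge1/\|M^{-1}\|$.

The singular values of $M$ are those of the bidiagonal matrix $G$ with diagonal entries $\lambda_s$ and superdiagonal entries $b_s$. By Eq. (B1), for $j\le k$,

$$|(G^{-1})_{jk}|=\frac1{\lambda_k}\prod_{s=j+1}^k\frac{b_s}{\lambda_{s-1}}\le\frac{23}7\left(\frac67\right)^{k-j}H.$$

Summing over diagonals gives $\|G^{-1}\|\le23H$.

The leading eigenvector of $\mathcal T$ is even under spin flip, so each $Z_s$ maps it to an orthogonal vector. Correlations across $x$ columns are therefore at most $e^{-x/(23H)}$. This proves (ii).

**Proof of (i).** By reflection, we may assume that the given vertex is on level 0. A path that crosses $I$ also crosses each initial subwindow, so we replace $I$ by the initial subwindow that minimizes $\prod7\omega_s$. If it is empty, the bound is trivial. Otherwise $7\omega_N\le1$, and so $b_N\le15/64$.

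Take $\lambda_N=0$, which joins all of level $N$. The probability we want is at most $\langle\Omega|Z_0Z_N|\Omega\rangle$. Here $\Omega$ is the leading even eigenvector of $\mathcal T$, which is unique by Perron–Frobenius. On even states, $Z_0Z_N=\pm i\gamma_0\gamma_{2N+1}$.

Equation (B2) now has a real zero mode supported on even indices, with $b_s\phi_{2s}=\lambda_{s-1}\phi_{2s-2}$. The corresponding vector $\psi$ has $\psi_0=\phi_0$ and $\psi_{2N}=\sqrt{1-b_N^2}\,\phi_{2N}$.

Let $\Psi=\sum_a\psi_a\gamma_a/\|\psi\|$. The operator $Q=i\Psi\gamma_{2N+1}$ is Hermitian and squares to one. It commutes with $\mathcal T$ and with the spin flip, so $Q\Omega=\pm\Omega$. Also, $\tfrac12\{i\gamma_0\gamma_{2N+1},Q\}=\psi_0/\|\psi\|$. Hence

$$|\langle\Omega|Z_0Z_N|\Omega\rangle|=\frac{|\psi_0|}{\|\psi\|}\le\frac1{\sqrt{1-b_N^2}}\prod_{s=1}^N\frac{b_s}{\lambda_{s-1}}\le\prod_{s=1}^N7\omega_s.$$

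On the ring, explore the cluster edge by edge and lift it to the strip. Distinct edges have distinct lifts, so the same bound holds.

**Proof of (iii).** Such a path has a subpath that joins two columns $L/4$ apart and stays between them. There are at most $L(|I|+1)^2$ choices of endpoints. Apply (ii), using $(L/4-1)/46\ge L/250$. ∎

## Appendix C: Proof of Theorem 1

**Upper bounds on entanglement.** Call an edge open if it is unmeasured. Then $7\omega_s=e^{-u_s^-}$. An entropy is at most the number of open edges in any cut that separates the two regions [2].

Let $J$ attain the largest rise. For each vertex on the lowest level of $J$ that is joined to the highest level inside $J$, cut its two upward edges. This blocks all crossings of $J$. By Lemma 2(i), the mean number of edges cut is at most $Le^{-R^-}$. This proves the first bound in Eq. (2).

For Eq. (3), add two cuts running down through $I$ from the ends of the half chain. Each costs one edge per row.

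For Eq. (4), $S_{\rm tel}>0$ requires an open path from $A_1$ to $A_3$. Lemma 2(iii) bounds the probability that any path of that extent exists up to time $t$.

**Lower bounds on entanglement.** We use Lemma 1 and planar duality. The dual lattice has the same form as the original. Its edges in row $s$ are open with odds $\tilde p_s/(1-\tilde p_s)$, so now $7\omega_s=e^{u_s^+}$.

If no open path crosses $I_t$, an open dual circuit winds around the ring. Lemma 2(iii) then gives the second bound in Eq. (2).

Next, suppose that the half chain $A$ is disconnected from $A^c$. Take the cluster of $A$ inside $I$, and consider the dual edges on its boundary. They are open, and they have odd degree at the two ends of $A$. They have even degree at every other dual vertex above the lowest level.

An open dual path therefore runs from one end of $A$ either to the lowest level or to the other end. Parts (i) and (iii) of Lemma 2 bound these two cases, which proves Eq. (3).

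For Eq. (4), repeat the argument with the cluster of $A_1$, leaving out the level-$t$ vertices of $A_2\cup A_4$. The dual path is open except possibly at edges of row $t$ in $A_2\cup A_4$. There are again two cases:

- If the path reaches the lowest level, it contains an open crossing of $I'$. It then crosses the subwindow attaining $F^+(I')$, which has probability at most $Le^{-F^+(I')}$.
- If it reaches the other end of $A_1$, it contains a piece that passes from the columns of $A_2$ to those of $A_4$ without entering either arc. That piece is open and has extent $L/4$.

Since $\mathbb P(S_{\rm tel}=0)\le\mathbb E\,q^{-S_{\rm tel}}$, the theorem follows. ∎

**The scrambled ancilla.** Pair the ancilla with one qudit, prepare the others in $|0\rangle$, and apply a uniformly random Clifford unitary. The ancilla is certainly purified when $S_{\rm mix}=0$.

In general, purification requires that one of its $q+1$ Pauli directions, multiplied by one of the $q^{L-1}$ stabilizers of the other qudits, be mapped to a lost vector. Each image is uniform among the nonzero vectors, and $q^{L-S_{\rm mix}}$ vectors are lost. A union bound gives

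$$\mathbb P(S_{\rm mix}=0)\le\mathbb P(S_Q=0)\le(1+1/q)\,\mathbb E\,q^{-S_{\rm mix}}.$$

Equation (2) thus controls $S_Q$ exactly as it controls $S_{\rm mix}$ in the proof of Theorem 5.

## Appendix D: Rare windows and the Griffiths phases

**Lemma 3.** *Let $y_s$ be bounded and i.i.d., with negative mean and both signs. Let $\theta=\theta[y]$ and $\eta>0$.*

*(i) Among $t$ steps, some window has sum at least $h$ with probability at most $te^{-\theta h}$.*

*(ii) For large $h$, a stretch of $e^{(1+3\eta)\theta h}$ steps contains a window with sum at least $h$ and with no subwindow sum below $-\eta h$. The exceptional probability is at most $\exp[-e^{\eta\theta h}/O(h)]$.*

*Proof.* For (i), apply the maximal inequality to the martingale $\exp(\theta\sum y_s)$ from each starting point.

For (ii), tilt the law by $e^{\theta y}$. The tilted mean $m$ is positive. Take a block of $\lceil(1+\eta)h/m\rceil$ steps. With tilted probability tending to one, its partial sums stay within $\eta h/2$ of their means. The block then has the required properties and total sum at most $(1+2\eta)h$. Its original probability is therefore at least $\tfrac12e^{-(1+2\eta)\theta h}$. Disjoint blocks are independent, which gives (ii). ∎

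**Proof of Theorem 2.** For the bounds on $t_{\rm pur}$, insert Lemma 3 into Eq. (2). Use part (i) with $y=u^+$ and $h=(1-\eta)\log L$. Use part (ii) with $y=u^-$ and $h=(1+\eta)\log L$.

For $t_{\rm tel}$, take the first $C\log L$ steps with $C$ large. With probability tending to one, they have $F^+\ge2\log L$ by the law of large numbers, and $R^+=O(\log\log L)$ by Lemma 3(i). Now apply Eq. (4).

For the upper bound in (b), take $h=(1-\zeta_2)\log L$ and let $I$ have length $L^{(1+3\eta)\zeta_2}$. By Lemma 3(ii), $R^-(I)\ge h$ except with superpolynomially small probability. Equation (3) gives $\overline S=O(L^{(1+3\eta)\zeta_2})$.

For the lower bounds in (b) and (c), let $I$ have length $\ell$ with $t_0\le\ell\le L^{\zeta_1-\eta}$. Take $h=\log(L^{1-\eta/2}/\ell)$. By Lemma 3(i), the probability that $R^+(I)\ge h$ is at most

$$\ell^{1+z_1}L^{-z_1(1-\eta/2)}\le L^{-\eta}.$$

Otherwise $\Delta(I,R^+(I))\le e^{-\ell}$ for large $L$. If $t_0$ is large, we also have $U^+(I)\le\overline{u^+}\ell/2$ with probability at least $3/4$.

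With probability at least $1/2$, Eq. (3) therefore gives $\mathbb E\,q^{-S}\le2e^{-c'\ell}$ for some $c'>0$. Jensen's inequality yields $\overline S\ge c\ell$. Finally, two vertical cuts through all rows give $S(t)\le2t$. ∎

**Proof of Theorem 3.** We start with (b). Here $u^+$ is bounded and $e^{u^+}\le9$. Moreover, $e^{u^+}\le0.95$ unless $p>1/101$, an event of probability at most $4/n$. For large $n$, the mean of $u^+$ is thus negative, and $\theta=\frac13\log n$ satisfies

$$\overline{e^{\theta u^+}}\le0.95^\theta+4\cdot9^\theta/n<1.$$

So $z_1\ge\frac13\log n$, and the lower bounds of Theorem 2 apply.

For (a), note that a gate is a product of one-qudit gates with some probability $\rho>0$. Split each gate into two vertices, one on each world line, and join them unless the gate is a product. At a constant rate $p_0$, this is percolation on the honeycomb lattice. Its dual is triangular, with parameters $(p_0,p_0,\rho)$.

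When $2p_0+\rho-p_0^2\rho>1$, the dual is supercritical and honeycomb connections decay exponentially [21]. This condition holds for some $p_0<1/2$. A run of $k$ rows with $p_s\ge p_0$ is therefore crossed from a given vertex with probability $O(e^{-\beta k})$, for some $\beta>0$.

Each row has $p_s\ge p_0$ with probability $1-(2p_0)^{1/n}\ge(n+2)^{-C}$, for a constant $C$. Take $k=\lfloor\log L/(4C\log(n+2))\rfloor$. The last $\sqrt L$ steps contain such a run, except with superpolynomially small probability. The cut of Appendix C then gives $\overline S=O(\sqrt L+Le^{-\beta k})$. ∎

**Proof of Theorem 4.** The bound on $t_{\rm pur}$ follows from Eq. (2) and the law of large numbers. For $t_{\rm tel}$, insert Lemma 3 into Eq. (4). Use part (i) with $y=-u^-$ and $h=(1-\eta)\log L$. Use part (ii) with $y=-u^+$ and $h=(1+\eta)\log L$. The latter supplies a window $I'$ with $F^+(I')\ge h$ and $R^+(I)\le\eta h+O(1)$.

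It remains to prove the area law. Let $\delta=\overline{u^-}/4$. Let $k_0$ be the least integer such that, for all $k_0\le k\le t$, the last $k$ steps have $U^-\ge2\delta k$ and $F^-\le\delta k/2$. By Hoeffding's inequality and Lemma 3(i), $k_0$ has an exponential tail, uniformly in $t$.

Two vertical cuts of depth $\ell$ show that $S\le2\ell$ unless some open path from $A$ to $A^c$ has maximal depth $k>\ell$. Take $\ell\ge k_0$. Such a path falls into one of two cases:

- It starts within $e^{\delta k}$ of an end of $A$. By Lemma 2(i), this has probability $O(e^{-\delta k})$.
- It travels a horizontal distance $\lfloor e^{\delta k}\rfloor$ inside the last $k$ rows and arrives at the column of an end of $A$. By Lemma 2(ii), this has probability $O(k^2)\exp(-ce^{\delta k/2})$.

Summing over $k>\ell$ gives $\mathbb P(S>2\ell)=O(e^{-\delta\ell})$. Hence $\overline S\le2\overline{k_0}+O(1)$. ∎

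**Proof of Eq. (6).** For $|\mu|\le3$, the variables $u-4\le u^-$ and $-u-4\le-u^+$ have means in $[-7,-1]$. Apply Lemma 3(ii) to them with $h=(1+\eta)\log L$, and use Eqs. (2) and (4) as above. Their roots $\theta$ are at most $[14+O(1/\sigma)]/\sigma^2$. ∎

## References

[1] Y. Li, X. Chen and M. P. A. Fisher, Phys. Rev. B **98**, 205136 (2018).

[2] B. Skinner, J. Ruhman and A. Nahum, Phys. Rev. X **9**, 031009 (2019).

[3] G. Shkolnik, S. Gopalakrishnan, D. A. Huse, S. Gazit and J. H. Pixley, arXiv:2411.03442.

[4] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[5] A. Zabalo, J. H. Wilson, M. J. Gullans, R. Vasseur, S. Gopalakrishnan, D. A. Huse and J. H. Pixley, arXiv:2205.14002.

[6] R. Juhász and F. Iglói, arXiv:cond-mat/0207157.

[7] Y. Li, R. Vasseur, M. P. A. Fisher and A. W. W. Ludwig, arXiv:2110.02988.

[8] A. Nahum, J. Ruhman and D. A. Huse, Phys. Rev. B **98**, 035118 (2018).

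[9] M. Ippoliti, T. Rakovszky and V. Khemani, Phys. Rev. X **12**, 011045 (2022).

[10] A. Sriram, N. O'Dea, Y. Li, T. Rakovszky and V. Khemani, arXiv:2409.03325.

[11] M. R. Hilário, M. Sá, R. Sanchis and A. Teixeira, arXiv:1912.03320.

[12] M. McGinley, W. W. Ho and D. Malz, arXiv:2410.23248.

[13] B. M. McCoy and T. T. Wu, Phys. Rev. **176**, 631 (1968).

[14] M. J. Gullans and D. A. Huse, Phys. Rev. X **10**, 041020 (2020).

[15] Y. Bao, M. Block and E. Altman, Phys. Rev. Lett. **132**, 030401 (2024).

[16] Y. Polyanskiy and Y. Wu, arXiv:1806.04195.

[17] Z.-C. Yang, Y. Li, M. P. A. Fisher and X. Chen, arXiv:2107.12376.

[18] I. Peschel, Phys. Rev. B **30**, 6783 (1984); F. Iglói and H. Rieger, Phys. Rev. B **57**, 11404 (1998).

[19] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1 and 3. The comparison inequality is due to Fortuin.

[20] T. D. Schultz, D. C. Mattis and E. H. Lieb, Rev. Mod. Phys. **36**, 856 (1964).

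[21] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Sec. 11.9; M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).
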